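\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\mathbf z}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[The additivity principle in a weak field]{On the additivity principle for the open exclusion process in a weak field: validity and failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The additivity principle of Bodineau and Derrida asserts that a diffusive system between two reservoirs sustains an atypical current most cheaply with a time-independent density profile. We decide this question for the weakly asymmetric exclusion process, at the level of the macroscopic fluctuation theory. For every pair of reservoir densities we construct a smooth field in which the principle fails: a time-periodic history costs strictly less than the convex envelope of the stationary cost. To our knowledge, this is the first proof of such a violation in an open one-dimensional system. In a uniform field we prove that the principle holds for all currents, field strengths and reservoir densities, including the non-convex regime where particle--hole symmetry is broken. Its weak form then holds in every dimension. The proof of validity tests the conservation law against a nonlinear function of the density, built from a Hamilton--Jacobi equation.
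\end{abstract}

\maketitle

\section{\bf Introduction}

Consider the action
\begin{equation}\label{action}
\I(u,j)=\av{\frac{\big(j+\partial_xu-E(x)\sigma(u)\big)^2}{2\sigma(u)}},\qquad \sigma(u)=1-u^2,\qquad \av{F}=\frac1T\int_0^T\!\!\!\int_0^\ell F\,dx\,dt,
\end{equation}
on the time-periodic solutions of
\begin{equation}\label{cons}
\begin{cases}
\partial_tu+\partial_xj=0 &\text{in }(0,\ell)\times\R,\\
u(0,t)=u_L,\quad u(\ell,t)=u_R &\text{for }t\in\R,\\
(u,j)(x,t+T)=(u,j)(x,t)&\text{in }(0,\ell)\times\R.
\end{cases}
\end{equation}
Here $u_L,u_R\in(-1,1)$ and $E\in C([0,\ell])$ are given, and the period $T>0$ is free. A quotient with denominator zero is read as $0$ if its numerator vanishes, and as $+\infty$ otherwise.

A \emph{profile} is a function $u\in H^1(0,\ell)$ with $|u|\le1$ and boundary values $u_L,u_R$. A \emph{history} is a distributional solution of \eqref{cons} with $|u|\le1$, $u\in L^2(0,T;H^1)$ and $j\in L^2(0,T;L^2)$. Its \emph{mean current} is $\ell^{-1}\av j$. We compare the two functions
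\begin{align*}
\Phi(q)&=\inf\{\I(u,j):\ (u,j)\text{ is a history with mean current }q\},\\
U(q)&=\inf\{\I(u,q):\ u\text{ is a profile}\}.
\end{align*}

\subsection{Background and motivations}
Up to constant factors, \eqref{action} is the large deviation functional that the macroscopic fluctuation theory assigns to the weakly asymmetric exclusion process (WASEP), with particle density $(1+u)/2$ and external field $E$. In that theory $\Phi$ is the rate function of the current averaged over a long time \cite{BDGJL05,BDGJL06}. The simpler function $U$ was introduced by Bodineau and Derrida \cite{BD04}, whose \emph{additivity principle} amounts to the equality $\Phi=U$. Write $U^{**}$ for the convex envelope of $U$. Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim obtained the following result.

\begin{theorem}[\cite{BDGJL06}]\label{known}
The function $\Phi$ is convex, and $\Phi\le U^{**}\le U$. If $E\equiv0$, then $\Phi=U$.
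\end{theorem}

The last statement rests on convexity, which a field destroys by adding the concave term $E^2\sigma(u)/2$ to the action. On a ring, a strong uniform field does make travelling waves cheaper than stationary profiles \cite{BD05}. For systems with reservoirs, two questions have remained open.

The first is whether $\Phi=U$ for the open WASEP in a uniform field. The computation of the current large deviations in \cite{BD06} assumes this. It was tested numerically by Gorissen and Vanderzande \cite{GV}. The question is delicate at small currents, where the stationary problem has its own symmetry-breaking transition, found perturbatively by Baek, Kafri and Lecomte \cite{BKL} and studied further in \cite{PCGH}.

The second is whether any open system violates the principle through persistent time dependence. The value $U^{**}$ is reached by spending a long time in each of two stationary states, so the inequality to be proved is $\Phi<U^{**}$. The time-dependent solutions in \cite{PCGH}, where the total mass is also prescribed, are of this two-state kind. Shpielberg and Akkermans \cite{SA} gave a linear stability criterion. With Don \cite{SDA}, they reported numerical evidence of an instability for two other choices of transport coefficients, and noted that they had no model in which it could be shown analytically.

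We answer both questions. All statements below concern the variational problem; we do not address its derivation from the particle system.

\subsection{Main results I: uniform fields}

\begin{theorem}\label{main1}
If $E$ is constant, then $\Phi(q)=U(q)$ for all $q\in\R$, $\ell>0$ and $u_L,u_R\in(-1,1)$.
\end{theorem}

In particular, the transition found in \cite{BKL} is a transition of the full dynamical problem.

\begin{corollary}\label{gauss}
Let $E$ be constant and $u_L=u_R=0$. Then $\Phi(q)\le\ell(q-E)^2/2$, with equality if and only if $q^2\ge E^2-\pi^2/\ell^2$.
\end{corollary}

The definitions extend to the slab $(0,\ell)\times\mathbb T^{d-1}$, with the reservoirs on its two faces. Here $\mathbb T=\R/\mathbb Z$, the current $\mathbf j$ and the field $\mathbf E$ are vectors, and $\av{\cdot}$ includes integration over the torus. The next result is the \emph{weak additivity principle} proposed in \cite{PGH}, for the cumulant generating function of the open WASEP.

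\begin{theorem}\label{main2}
Let $d\ge2$ and let $\mathbf E,\boldsymbol\lambda\in\R^d$ be constant. The supremum of $\boldsymbol\lambda\cdot\ell^{-1}\av{\mathbf j}-\I(u,\mathbf j)$ over all histories in the slab equals its supremum over the stationary pairs
$$u=u(x_1),\qquad \mathbf j=\big(q,\ \sigma(u)\mathbf h\big),\qquad q\in\R,$$
where $\mathbf h=\mathbf E_\perp+\boldsymbol\lambda_\perp/\ell$ and $\perp$ denotes the last $d-1$ components.
\end{theorem}

The method comes from the work of Liu \cite{Liu} on principal eigenvalues of time-periodic parabolic systems. In \cite[Lemma 4.1]{Liu}, the equations are tested against a logarithm of their solutions and integrated over one period. In \cite[Theorem 4.2]{Liu}, a conservation law is tested against a Lipschitz solution of a Hamilton--Jacobi equation, and completing squares gives a lower bound for the eigenvalue.

We combine these two steps in a single test function $G(x,u)$. The logarithmic choice $G=\operatorname{artanh}u$ gives the time-reversal identity known from \cite{BDGJL06}. A choice built from the characteristics of
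\begin{equation}\label{HJ}
2K_x=(b^2-u^2)(1-K_u^2),\qquad |u|<b,
\end{equation}
turns the excess action into a nonnegative quadratic form in the non-convex regime. The pair $(G,K)$ is a calibration, as in the classical theory of fields of extremals \cite{GH}.

\subsection{Main results II: non-uniform fields}
The framework of \cite{BDGJL06} allows any smooth field. In that generality the principle is false, even after convexification.

\begin{theorem}\label{main3}
For all $\ell>0$ and $u_L,u_R\in(-1,1)$, there are $E\in C^\infty([0,\ell])$ and a nonempty open interval of currents $q$ on which
$$\Phi(q)<U^{**}(q).$$
For the same field, $\sup_q(\lambda q-\Phi(q))>\sup_q(\lambda q-U(q))$ for some $\lambda\in\R$.
\end{theorem}

The potential of this field consists of two bottlenecks, a buffer that stores particles, and an exit barrier. The current can be lowered by obstructing either bottleneck. We tune them so that the two options are equally favourable but carry different currents, the downstream option carrying less. If the system alternates between them before the buffer can relax, the buffer stays at the level set by the mean current. This is higher than the level it would have under the downstream option alone. The resulting backflow makes the downstream bottleneck cheaper to obstruct, and costs nothing while the upstream one is obstructed.

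We exhibit a periodic history that beats $U^{**}$; we do not identify an optimal one.

\subsection{Organization of the paper}
Section \ref{S2} contains the basic identity and some facts on stationary minimizers. Uniform fields are treated in section \ref{S3}. Section \ref{S4} analyses a finite chain of barriers, and section \ref{S5} realizes this chain by a smooth field to prove Theorem \ref{main3}.

\section{\bf Preliminaries}\label{S2}

For a function $G$ of $(x,u)$, put $[G]=G(\ell,u_R)-G(0,u_L)$. Subscripts on $G$ denote partial derivatives. Let $f=\operatorname{artanh}$, so that $f'=1/\sigma$.

\begin{lemma}\label{identity}
If $G\in C^1([0,\ell]\times[-1,1])$ and $(u,j)$ is a history with mean current $q$, then
$$\av{j\,\partial_x\big(G(x,u)\big)}=q\,[G].$$
\end{lemma}

\begin{proof}
If $G$ is an affine function of $x$, this is the definition of $q$. We may therefore assume $G(0,u_L)=G(\ell,u_R)=0$, so that $G(\cdot,u(\cdot,t))\in H^1_0$. If the history is smooth in time, \eqref{cons} gives
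$$\av{j\,\partial_x\big(G(x,u)\big)}=\av{G(x,u)\,\partial_tu}=\av{\partial_t\int_0^uG(x,w)\,dw}=0.$$
In general, mollify in time. The mollified pairs are histories, and they converge to $(u,j)$ in $L^2(0,T;H^1)\times L^2(0,T;L^2)$. The identity passes to the limit because $G_x$ and $G_u$ are bounded and continuous.
\end{proof}

\begin{corollary}\label{split}
Every history with mean current $q$ satisfies
\begin{equation}\label{sym}
\I(u,j)=\av{\frac{j^2+(\partial_xu)^2}{2\sigma}+\frac{E^2}2\sigma-E\,\partial_xu}+q\Big(f(u_R)-f(u_L)-\int_0^\ell E\Big).
\end{equation}
\end{corollary}

\begin{proof}
For $\delta>0$, Lemma \ref{identity} with $G=\int_0^udw/(\sigma(w)+\delta)$ gives
$$\av{\frac{(j+\partial_xu)^2}{2(\sigma+\delta)}}=\av{\frac{j^2+(\partial_xu)^2}{2(\sigma+\delta)}}+q\int_{u_L}^{u_R}\frac{dw}{\sigma(w)+\delta}.$$
Let $\delta\to0$ by monotone convergence. The same lemma with $G=\int_0^xE$ gives $\av{Ej}=q\int_0^\ell E$. Now expand the square in \eqref{action}.
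\end{proof}

For a constant $W\in\R$, define
$$L_W(u,j,p)=\frac{j^2+p^2}{2\sigma(u)}+\frac W2\sigma(u),\qquad S_W(q)=\inf_{u\text{ profile}}\int_0^\ell L_W(u,q,u')\,dx.$$
The first integral below is the one used in \cite{BD04,BD06}.

\begin{lemma}\label{static}
If $q\ne0$, then $S_W(q)$ is attained. Every minimizer $u_*$ takes values in $(-1,1)$, is a smooth solution of the Euler--Lagrange equation, and satisfies
\begin{equation}\label{first}
(u_*')^2=q^2+k\sigma(u_*)+W\sigma(u_*)^2
\end{equation}
for some constant $k$. The equilibria of the Euler--Lagrange equation are $u=0$ and the solutions of $W\sigma(u)^2=q^2$.
\end{lemma}

\begin{proof}
Since $(q^2+(u')^2)/(2\sigma)\ge|q|\,|f(u)'|$, profiles of bounded cost take values in a fixed compact subset of $(-1,1)$. There the Lagrangian is smooth and uniformly convex in $u'$, so the direct method and the usual regularity argument apply. Equation \eqref{first} states that $L_W-p\,\partial_pL_W$ is constant. The equilibria are the zeros of $\sigma'(u)(W-q^2/\sigma(u)^2)$.
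\end{proof}

\section{\bf The additivity principle in a uniform field}\label{S3}

Theorems \ref{main1} and \ref{main2} will follow from Lemma \ref{identity} and an inequality in which time does not appear.

\begin{proposition}\label{key}
Let $W,q\in\R$ and $\eps>0$. There is $G\in C^1([0,\ell]\times[-1,1])$, with $\sigma|G_u|\le1$, such that
\begin{equation}\label{keyineq}
\int_0^\ell\Big(L_W(u,j,u')-j\,\partial_x\big(G(x,u)\big)\Big)dx+q[G]\ \ge\ S_W(q)-\eps
\end{equation}
for every profile $u$ and every $j\in L^2(0,\ell)$.
\end{proposition}

We first show that a Lipschitz solution of a pointwise inequality is enough.

\begin{lemma}\label{smooth}
Let $G,K$ be Lipschitz on $[0,\ell+1]\times[-1,1]$. Suppose that, for some $b\in(0,1)$, they are affine functions of $x$ alone on each of the strips $u\ge b$ and $u\le-b$. Suppose also that $q[G]+[K]=S_1(q)$ and that, for almost every $(x,u)$,
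\begin{equation}\label{cal}
L_1(u,j,p)\ge j(G_x+G_up)+K_x+K_up\qquad\text{for all }j,p\in\R.
\end{equation}
Then Proposition \ref{key} holds for $W=1$ and this $q$.
\end{lemma}

\begin{proof}
Extend $G,K$ to $|u|>1$, independently of $u$. Mollify them with a kernel that samples only points $(x',u')$ with $0\le x'-x\le\delta$ and $|u'-u|\le\delta$.

For small $\delta$ the gradients are unchanged where $|u|\ge(1+b)/2$, so \eqref{cal} holds there. This includes $|u|=1$, where only $j=p=0$ needs checking and follows by continuity. Where $|u|\le(1+b)/2$, averaging \eqref{cal} gives the same inequality with $(1+C\delta)L_1$ on the left.

Since $L_1\ge0$, dividing the mollified pair by $1+C\delta$ yields a smooth pair that satisfies \eqref{cal} everywhere. The terms of degree two in $(j,p)$ force $\sigma|G_u|\le1$. Integrating \eqref{cal} along a profile bounds the left side of \eqref{keyineq} from below by $q[G]+[K]$, which tends to $S_1(q)$ as $\delta\to0$.
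\end{proof}

The next lemma constructs the pair needed in the non-convex regime. Fix $b\in(0,1)$ and $\alpha\in(-b,b)$. For $0\le c\le b$ and $|w|<c$, set
$$\eta_c(w)=\sqrt{\frac{c^2-w^2}{b^2-w^2}},\qquad r_c(w)=(b^2-w^2)\eta_c(w),\qquad a(c)=\sqrt{\frac{1-b^2}{1-c^2}}.$$
For $|u|\le b$, let $c_0=c_0(u)=\max\{|\alpha|,|u|\}$, and take $c\in[c_0,b]$. Let $\Gamma_0$ be the interval between $\alpha$ and $u$. Let $\Gamma_1$ be $[-c,c]$ with the interval between $-\alpha$ and $u$ removed. For $i=0,1$, define
$$X_i=\int_{\Gamma_i}\frac{dw}{r_c},\qquad g_i=a(c)\Big(x-\int_{\Gamma_i}\frac{\eta_c}{\sigma}\,dw\Big),\qquad h_i=\frac{b^2-c^2}2\,x+\int_{\Gamma_i}\eta_c\,dw.$$
The index $0$ will describe monotone profiles, and the index $1$ profiles with one turning point.

\begin{lemma}\label{field}
There are Lipschitz functions $G,K$ on $[0,\infty)\times[-1,1]$ with the following properties.
\begin{itemize}
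\item[(i)] They vanish at $(0,\alpha)$, satisfy \eqref{cal} almost everywhere, and are affine functions of $x$ alone on each of the strips $u\ge b$ and $u\le-b$.
\item[(ii)] If $c_0(u)\le c<b$, $c>0$ and $x=X_i(c,u)>0$, then $(G,K)(x,u)=(g_i,h_i)(c,x,u)$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1. Definition of the pair.} We have $\partial_c\eta_c=c/r_c$, $a'=ac/(1-c^2)$ and $\eta_cr_c=c^2-w^2$. Hence $\partial_c(a\eta_c/\sigma)=a'/r_c$. As $\eta_c(\pm c)=0$, it follows that for $c_0<c<b$,
\begin{equation}\label{dc}
\partial_cg_i=a'(c)(x-X_i),\qquad\partial_ch_i=c\,(X_i-x).
\end{equation}
The function $1/r_c$ decreases in $c$, so $\partial_cX_0<0$ unless $u=\alpha$, in which case $X_0=0$. The function
\begin{equation}\label{Pi}
\Pi(c)=\int_{-c}^c\frac{dw}{r_c}=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\sqrt{b^2-c^2\sin^2\theta}}
\end{equation}
has positive derivative and tends to $+\infty$ as $c\to b$. The same is then true of $X_1=\Pi(c)-|\int_{-\alpha}^udw/r_c|$.

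When $c=c_0$, the set $\Gamma_1$ equals $\Gamma_0$ or $-\Gamma_0$, up to endpoints. All integrands are even. Hence $g_0=g_1$ and $h_0=h_1$ at $c=c_0$. If $0<c_0<b$, then $X_0$ and $X_1$ also have a common value $X_*(u)$ there.

For $|u|\le b$ define, with extrema taken over $c\in[c_0,b]$,
$$G=\min_cg_0+\max_cg_1-g_0|_{c=c_0},\qquad K=\max_ch_0+\min_ch_1-h_0|_{c=c_0}.$$
These functions are continuous and vanish at $(0,\alpha)$. For $\pm u>b$, give them their values at $(x,\pm b)$. On these two strips $G_x=1$ and $G_u=K_x=K_u=0$, so \eqref{cal} reads $(j-\sigma)^2+p^2\ge0$.

For $0<c_0<b$, \eqref{dc} and the monotonicity of $X_0,X_1$ show that $(G,K)=(g_i,h_i)$, where
\begin{equation}\label{regions}
\begin{array}{lll}
i=0,&c=b,&\text{if }x\le X_0(b,u),\\
i=0,&X_0(c,u)=x,&\text{if }X_0(b,u)<x\le X_*(u),\\
i=1,&X_1(c,u)=x,&\text{if }x\ge X_*(u).
\end{array}
\end{equation}
This gives (ii) when $c_0>0$. If $c_0=0$, then $X_0=0$, the extrema of $g_0,h_0$ are attained at $c_0$, and (ii) again follows from \eqref{dc}.

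{\it Step 2. The gradients.} Exclude the lines $u=\pm\alpha$. In each remaining open strip of $\{|u|<b\}$, the three regions in \eqref{regions} are separated by two smooth graphs. Inside each region, $c(x,u)$ is constant or is smooth by the implicit function theorem. By \eqref{dc}, its derivatives do not contribute to those of $G$ and $K$. Therefore
\begin{equation}\label{grad}
G_x=a,\qquad G_u=-\frac{a\eta}\sigma,\qquad K_x=\frac{b^2-c^2}2,\qquad K_u=\eta,
\end{equation}
where $\eta=\operatorname{sgn}(u-\alpha)\eta_c(u)$ if $i=0$, and $\eta=-\operatorname{sgn}(u+\alpha)\eta_c(u)$ if $i=1$. These gradients are bounded, and $G,K$ are continuous across the exceptional curves. Thus $G,K$ are Lipschitz. Note that $K$ solves \eqref{HJ} almost everywhere.

{\it Step 3. Completing the square.} Put $Q=a(1-c^2)$ and $P=\eta(b^2-u^2)$. Then $aQ=1-b^2$ and $\eta P=c^2-u^2$, whence
$$Q+a\eta P=a\sigma,\qquad P+a\eta Q=\eta\sigma.$$
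With \eqref{grad}, these relations give
$$2\sigma\big(L_1-j(G_x+G_up)-K_x-K_up\big)=(j-Q)^2+2a\eta(j-Q)(p-P)+(p-P)^2.$$
The right side is nonnegative because $|a\eta|\le1$. This proves (i).
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{key}}]
For $q=0$, take $G=0$. By changing the signs of $q,j,G$ together, we may assume $q>0$. Let $u_*$ and $k$ be as in Lemma \ref{static}.

{\it Step 1. The convex regime.} Assume $q^2\ge W\sigma(u_*)^2$ on $[0,\ell]$. Here we use convexity, as in \cite{BDGJL06}. Take $G(x)=\int_0^xq/\sigma(u_*)$. Since $j^2/(2\sigma)-jG'\ge-(G')^2\sigma/2$, the left side of \eqref{keyineq} is at least
\begin{equation}\label{convex}
\int_0^\ell\Big(\frac{(u')^2}{2\sigma(u)}-\frac{(G')^2-W}2\,\sigma(u)\Big)dx+q[G].
\end{equation}
This functional is convex in $u$, because $\sigma$ is concave and $(G')^2\ge W$. At $u_*$ it has the same value and first variation as $\int L_W(u,q,u')\,dx$. Its minimum is therefore $S_W(q)$.

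This covers $W\le0$. If $W>0$, the substitution $x\mapsto\sqrt W\,x$, $(j,q)\mapsto(j,q)/\sqrt W$ reduces the claim to $W=1$, which we assume from now on.

{\it Step 2. The case $k\ge-2q$.} Put $\gamma=k+2q$ and $r(u)=\sqrt{(q-\sigma)^2+\gamma\sigma}$, so that $|u_*'|=r(u_*)$. If $r(u_*)$ vanishes somewhere, then $u_*$ is at rest at an equilibrium with $\sigma=q$. It is then constant, and Step 1 applies.

Otherwise $u_*'=\pm r(u_*)$ with a fixed sign, and $r>0$ on the range $J$ of $u_*$. With that sign, set
$$G=x\pm\int_{u_L}^u\frac{q-\sigma}{\sigma r}\,\mathbf 1_J\,dw,\qquad K=-\frac{\gamma x}2\pm\int_{u_L}^u\frac{\gamma+\sigma-q}{r}\,\mathbf 1_J\,dw.$$
We have
$$L_1-j+\frac\gamma2=\frac{(j-\sigma)^2+\gamma\sigma+p^2}{2\sigma}\ge0,$$
which is \eqref{cal} outside $J$. On $J$, the Cauchy--Schwarz inequality bounds this expression from below by
$$\frac{|p|}\sigma\sqrt{(j-\sigma)^2+\gamma\sigma}\ \ge\ \pm p\,\frac{(j-\sigma)(q-\sigma)+\gamma\sigma}{\sigma r}.$$
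This is again \eqref{cal}, with equality at $(j,p)=(q,\pm r)$. Integration along $u_*$ gives $q[G]+[K]=S_1(q)$, and Lemma \ref{smooth} applies.

{\it Step 3. The case $k<-2q$.} The polynomial $s^2+ks+q^2$ has roots $0<s_1<q<s_2$. By \eqref{first}, either $\sigma(u_*)\le s_1$ throughout, or $\sigma(u_*)\ge s_2$ throughout. The first alternative falls under Step 1. In the second, write $s_1=1-b^2$ and $s_2=1-c^2$ with $0\le c<b<1$. Then
$$|u_*|\le c,\qquad (u_*')^2=(b^2-u_*^2)(c^2-u_*^2),\qquad q=a(c)(1-c^2),\qquad k=b^2+c^2-2.$$

Suppose that $u_*$ is constant. Then $u_*=0$, $c=0$ and $b^2=1-q^2$. The second variation at $u_*$ gives $\int(u')^2\ge b^2\int u^2$ on $H^1_0$. For $G=qx$, the functional \eqref{convex} is thus at least $b^2\ell/2+q^2\ell=S_1(q)$, as required.

Suppose that $u_*$ is not constant. It extends to a periodic solution oscillating between $\pm c$, with $u_*(x+\Pi)=-u_*(x)$ for $\Pi=\Pi(c)$ in \eqref{Pi}. We claim that $\ell\le\Pi$. If not, choose $x_0\in(0,\ell-\Pi)$ with $u_*'(x_0)\ne0$, and replace $u_*(x_0+y)$ by $-u_*(x_0+\Pi-y)$ for $0\le y\le\Pi$. The new profile has the same cost and has a corner at $x_0$. This contradicts Lemma \ref{static}.

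Hence $u_*$ has at most one interior turning point. Take $\alpha=u_L$ and $u=u_R$ in the definition of $\Gamma_i$. If $u_*$ turns at $+c$, then $\ell=\Pi-\int_{-\alpha}^{u_R}dw/r_c$, so $u_R\ge-\alpha$. If it turns at $-c$, then likewise $u_R\le-\alpha$. Consequently, with $i$ the number of interior turning points,
$$\int_0^\ell\omega(u_*)|u_*'|\,dx=\int_{\Gamma_i}\omega(w)\,dw\qquad\text{for every even function }\omega\ge0.$$
The choice $\omega=1/r_c$ gives $\ell=X_i(c,u_R)$. Let $G,K$ be given by Lemma \ref{field}. Part (ii) of that lemma and the choices $\omega=\eta_c/\sigma$ and $\omega=\eta_c$ give
$$[G]=\int_0^\ell\frac q{\sigma(u_*)}\,dx,\qquad[K]=\int_0^\ell\Big(\sigma(u_*)+\frac k2\Big)dx.$$
By \eqref{first}, $L_1(u_*,q,u_*')=q^2/\sigma+\sigma+k/2$. Thus $q[G]+[K]=S_1(q)$, and Lemma \ref{smooth} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main1}}]
Let $(u,j)$ be a history with mean current $q$. Apply \eqref{keyineq} with $W=E^2$ at almost every time, and average over a period. The two terms containing $G$ cancel by Lemma \ref{identity}. Letting $\eps\to0$ gives $\av{L_W(u,j,\partial_xu)}\ge S_W(q)$.

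Since $E$ is constant, the other terms in \eqref{sym} are the same for all histories with mean current $q$. Hence $\I(u,j)\ge U(q)$. The inequality $\Phi\le U$ holds by definition.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{gauss}}]
The profile $u=0$ costs $\ell(q-E)^2/2$. We have
$$2L_{E^2}(u,q,u')\ge q^2+E^2+(u')^2-(E^2-q^2)u^2,$$
and the two sides agree to second order at $u=0$. By the sharp Poincar\'e inequality, $u=0$ is a minimizer exactly when $E^2-q^2\le\pi^2/\ell^2$. Now use Theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main2}}]
Put $q=\ell^{-1}\av{j_1}$ and $W=|\mathbf E|^2-|\mathbf h|^2$. The proof of Lemma \ref{identity} applies unchanged in the slab, and gives $\av{\mathbf j\cdot\nabla(G(x_1,u))}=q[G]$. As in Corollary \ref{split}, it follows that
$$\I-\boldsymbol\lambda\cdot\ell^{-1}\av{\mathbf j}=\av{L_W(u,j_1,\partial_1u)+\frac{|\mathbf j_\perp-\sigma\mathbf h|^2+|\nabla_\perp u|^2}{2\sigma}}+C_1q+C_2,$$
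where $C_1,C_2$ do not depend on the history.

Take $G$ from Proposition \ref{key}. Since $\sigma|G_u|\le1$, the quotient is at least $G_u(\mathbf j_\perp-\sigma\mathbf h)\cdot\nabla_\perp u$. The term $\sigma G_u\,\mathbf h\cdot\nabla_\perp u$ is a transverse derivative and integrates to zero. Applying \eqref{keyineq} for almost every $(x_\perp,t)$, we find that the bracket is at least
$$S_W(q)-\eps-q[G]+\av{\mathbf j\cdot\nabla\big(G(x_1,u)\big)}=S_W(q)-\eps.$$
Among the stationary pairs in the statement with this $q$, the infimum of the bracket is exactly $S_W(q)$.
\end{proof}

\section{\bf A chain of seven barriers}\label{S4}

On a high potential barrier the particles are rare and move almost independently. In a deep well the same is true of the holes. We call both kinds of region a barrier. A sequence of barriers forms a network with Poissonian connectors, as in \cite{JSP}. The notation of section \ref{S3} is no longer in force.

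For a forward rate $a>0$ and a backward rate $b\ge0$, define
\begin{equation}\label{Psi}
\Psi(q;a,b)=\sup_{\xi>0}\big\{q\log\xi-a(\xi-1)-b(\xi^{-1}-1)\big\}.
\end{equation}
This function is nonnegative and vanishes at $q=a-b$. Also $\Psi(0;a,b)=(\sqrt a-\sqrt b)^2$, and $\Psi(q;a,0)=+\infty$ for $q<0$. For $q>0$ it is smooth up to $b=0$. The maximizer then solves $a\xi-b/\xi=q$, and
\begin{equation}\label{dPsi}
\partial_a\Psi=1-\xi,\qquad\partial_b\Psi=1-\xi^{-1}.
\end{equation}
We recall why $\Psi$ is the stationary cost for independent particles.

\begin{lemma}\label{barrier}
For $a,b>0$ and $q\in\R$,
$$\Psi(q;a,b)=\min\Big\{\int_0^1\frac{(q+n')^2}{4n}\,dx:\ n\in H^1,\ n>0,\ n(0)=a,\ n(1)=b\Big\},$$
and there is a smooth minimizer.
\end{lemma}

\begin{proof}
Let $H=\log(1+(\xi-1)x)$, so that $H''=-(H')^2$. Then
$$\frac{(q+n')^2}{4n}\ge H'(q+n')-n(H')^2=qH'+(nH')'.$$
The integral of the right side is the expression in \eqref{Psi}. Equality holds if $a\xi-b/\xi=q$ and $n=(1+(\xi-1)x)(a+(b/\xi-a)x)$.
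\end{proof}

Fix the signs $(\tau_1,\dots,\tau_7)=(-1,1,-1,1,-1,1,1)$. A \emph{chain} is specified by positive numbers $\kappa_1,\dots,\kappa_7,z_0,z_7$. For $\z=(z_1,\dots,z_6)\in(0,\infty)^6$, put
$$\Psi_i(q,\z)=\begin{cases}\Psi(q;\kappa_iz_{i-1},\kappa_iz_i)&\text{if }\tau_i=1,\\ \Psi(q;\kappa_i/z_i,\kappa_i/z_{i-1})&\text{if }\tau_i=-1.\end{cases}$$
Barriers 1--4 form the upstream bottleneck, and barriers 5--6 the downstream one. The number $z_6$ is the level of the buffer. The aim of this section is the following inequality.

\begin{proposition}\label{chain}
There are a chain, numbers $\lambda,q_A,q_B$, and vectors $\z^A,\z^B$ with $z^A_6=z^B_6$, such that $D-\lambda\bar q<M$, where $\bar q=(q_A+q_B)/2$ and
\begin{align*}
D&=\frac12\sum_{i=1}^6\big(\Psi_i(q_A,\z^A)+\Psi_i(q_B,\z^B)\big)+\Psi_7(\bar q,\z^A),\\
M&=\inf_{q\in\R,\ \z}\Big\{\sum_{i=1}^7\Psi_i(q,\z)-\lambda q\Big\}.
\end{align*}
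\end{proposition}

We begin with the upstream bottleneck. For $v=(z_1,z_2,z_3)\in(0,\infty)^3$, $b,b'\ge0$ and $\lambda\le0$, let
\begin{align*}
A(q,v;b,b')&=\Psi(q;2/z_1,b)+\Psi(q;z_1,z_2)+\Psi(q;1/z_3,1/z_2)+\Psi(q;2z_3,b'),\\
\mu(\lambda)&=\sup_{q,v}\{\lambda q-A(q,v;0,0)\}.
\end{align*}

\begin{lemma}\label{upstream}
There are $\lambda<0$, $\beta$, $q_A$ and $v^A$ such that, with $y=e^{\lambda/2}$,
\begin{gather}
\mu(\lambda)=2\beta(y-1)=\lambda q_A-A(q_A,v^A;0,0),\qquad\beta y<q_A\le1<\beta,\label{tie}\\
\limsup_{b,b'\to0}\ \sup_{q,v}\{\lambda q-A(q,v;b,b')\}\le\mu(\lambda).\label{usc}
\end{gather}
\end{lemma}

\begin{proof}
{\it Step 1. The cost of zero current.} Let
$$A_0(v)=A(0,v;0,0)=\frac2{z_1}+(\sqrt{z_1}-\sqrt{z_2})^2+\Big(\frac1{\sqrt{z_3}}-\frac1{\sqrt{z_2}}\Big)^2+2z_3.$$
We show that $m:=\inf A_0>2$. Put $F(t)=\min_{x>0}\{2/x^2+(x-t)^2\}$. Then $m=\inf_{0<t\le1}(F(t)+F(1/t))$. The identity
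$$\frac2{x^2}+(x-t)^2=2-t^2+\frac12\Big(x-\frac2x\Big)^2+\frac12(x-2t)^2$$
gives $F(t)\ge2-t^2$, with strict inequality at $t=0$ and $t=1$. Replacing $x$ by $x/t$ gives $F(1/t)\ge t^2F(1)$ for $t\le1$. The continuous function $F(t)+t^2F(1)$ exceeds $2$ at every point of $[0,1]$, so $m>2$.

For $s>0$, use the following values of $\xi$ in the four terms of $A$:
$$s\sqrt{z_1},\qquad\sqrt{z_2/z_1},\qquad\sqrt{z_3/z_2},\qquad s/\sqrt{z_3}.$$
With $\theta=2s+\max\{b,b'\}/s$, this gives $A\ge2q\log s+A_0-\theta(z_1^{-1/2}+z_3^{1/2})$. Since $z_1^{-1/2}+z_3^{1/2}\le\sqrt{A_0}\le A_0$, we obtain
\begin{equation}\label{crude}
A(q,v;b,b')\ge2q\log s+(1-\theta)m\qquad\text{whenever }\theta\le1.
\end{equation}

{\it Step 2. Choice of $\lambda$ and $\beta$.} The cost $A(q,v;0,0)$ vanishes at $q=1$, $v=(2,1,\frac12)$. So $\mu$ is convex, $\mu(0)=0$, and $\max\{\lambda,-m\}\le\mu(\lambda)\le0$. By \eqref{crude}, $\mu(\lambda)\to-m$ as $\lambda\to-\infty$. The function
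$$R(\lambda)=\frac{\mu(\lambda)}{2(e^{\lambda/2}-1)}$$
is therefore locally Lipschitz on $(-\infty,0)$, tends to $m/2>1$ at $-\infty$, and has upper limit at most $1$ at $0$. It follows that $R$ has a point of differentiability $\lambda$ with $R(\lambda)>1$ and $R'(\lambda)<0$.

Fix this $\lambda$, and put $\beta=R(\lambda)$ and $q_A=\mu'(\lambda)$. Then
$$q_A=\beta y+2R'(\lambda)(y-1)>\beta y.$$
Convexity gives $0=\mu(0)\ge\mu(\lambda)-\lambda q_A\ge\lambda(1-q_A)$, so $q_A\le1$. Moreover $\mu(\lambda)>-m$, because $\mu\ge-m$ and $\mu'(\lambda)>0$.

{\it Step 3. Compactness.} Take any sequence with $b_n,b_n'\to0$ and $\liminf(\lambda q_n-A_n)\ge\mu(\lambda)$, where $A_n=A(q_n,v_n;b_n,b_n')$. Fix $s\in(0,y)$ so small that $\mu(\lambda)+(1-2s)m>0$. By \eqref{crude},
$$(\lambda-2\log s)q_n\ge\mu(\lambda)+(1-2s)m-o(1),$$
so $\liminf q_n>0$. As $\lambda<0$ and $A_n\ge0$, both $q_n$ and $A_n$ are bounded for large $n$.

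For $q$ in a compact subset of $(0,\infty)$, formula \eqref{Psi} shows that $\Psi(q;a,b)\to\infty$ if $a\to0$, and also if one rate tends to infinity while the other stays bounded. The first and last terms of $A_n$ thus confine $z_1$ and $z_3$ to a compact subset of $(0,\infty)$. The middle terms then do the same for $z_2$.

A subsequence of $(q_n,v_n)$ therefore converges, and by continuity its limit is a maximizer in the definition of $\mu(\lambda)$. This proves \eqref{usc} and the existence of a maximizer. The current of a maximizer is a subgradient of $\mu$ at $\lambda$, so it equals $q_A$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{chain}}]
Take $\lambda,y,\beta,q_A,v^A$ from Lemma \ref{upstream}. Write $\mu=\mu(\lambda)$ and put $q_B=\beta y$, so that $q_B<\bar q<q_A$. For $\nu,\delta>0$, define the chain by
$$(\kappa_1,\dots,\kappa_7)=\Big(2,\,1,\,1,\,2,\,\beta\delta,\,\frac{(1+\nu)\beta}\delta,\,\frac{(1+\nu)\beta}{\nu\delta}\Big),\qquad z_0=\frac2\delta,\qquad z_7=\frac\delta{\kappa_7}.$$
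Use the variables $z=z_5/\delta$, $w=\kappa_7z_6$, $b_4=2z_4$ and $b_5=\beta\delta/z_4$. Apart from positivity, their only constraint is $b_4b_5=2\beta\delta$. The first four barriers cost $A(q,v;\delta,b_4)$, and the last three cost
$$B=\Psi(q;\beta/z,b_5)+\Psi\big(q;(1+\nu)\beta z,\nu w\big)+\Psi(q;w,\delta).$$

{\it Step 1. For each $\nu>0$, $\liminf_{\delta\to0}M\ge-\mu$.} Put $t=y/z$, and use the following values of $\xi$ in the three terms of $B$:
$$yz,\qquad\frac{\nu+t}{1+\nu},\qquad\frac{(1+\nu)t}{\nu+t}.$$
Their product is $e^\lambda$, and the terms containing $w$ cancel. If $\bar b:=\max\{b_5,\delta\}\le\beta y$, we get
\begin{equation}\label{Bbound}
\lambda q-B\le2\beta y-\Big(\beta-\frac{\bar b}y\Big)\Big(z+\frac1z\Big)\le\mu+\frac{2\bar b}y.
\end{equation}
At least one of $b_4,b_5$ is at most $\sqrt{2\beta\delta}$. If it is $b_4$, use $B\ge0$ and \eqref{usc}. If it is $b_5$, use $A\ge0$ and \eqref{Bbound}. In both cases $\lambda q-A-B\le\mu+o(1)$, uniformly in $q$ and $\z$.

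{\it Step 2. The two states.} In both states take $w=\bar q$. Then $z_6^A=z_6^B$, and $\Psi_7(\bar q,\z^A)\to0$ as $\delta\to0$.

For $\z^A$, take
$$v=v^A,\qquad z=\frac{q_A+\nu\bar q}{(1+\nu)\beta}<1,\qquad b_5=\frac\beta z-q_A>0.$$
Barriers 5 and 6 carry the current $q_A$ at no cost, and $b_4\to0$. By \eqref{tie}, the cost of the first six barriers tends to $\lambda q_A-\mu$.

For $\z^B$, take $z=1$ and
$$z_1=\frac2{q_B},\qquad z_2=z_1-q_B,\qquad\frac1{z_3}=q_B+\frac1{z_2},\qquad b_4=2z_3-q_B.$$
Since $q_B<1$, we have $z_2>1$, $z_3>\frac12$ and $b_4>0$. As $\delta\to0$, the cost of carrying $q_B$ through the first four barriers tends to zero, and $b_5\to0$. The cost of the first six therefore tends to
$$h(\nu)=\Psi(q_B;\beta,0)+\Psi\big(q_B;(1+\nu)\beta,\nu\bar q\big).$$

{\it Step 3. The gain.} At $\nu=0$ the maximizer in both terms is $\xi=y$. Hence $h(0)=\lambda q_B-\mu$, and \eqref{dPsi} gives
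$$h'(0)=\beta(1-y)+\bar q\Big(1-\frac1y\Big)=\frac{1-y}y\,(q_B-\bar q)<0.$$
Fix $\nu>0$ with $h(\nu)<h(0)$. Then
$$\lim_{\delta\to0}(D-\lambda\bar q)=-\mu+\tfrac12\big(h(\nu)-h(0)\big)<-\mu.$$
By Step 1, every sufficiently small $\delta$ has the required property.
\end{proof}

\section{\bf Failure of the additivity principle}\label{S5}

Replacing $u,j,E$ by $u(\gamma x,\gamma^2t)$, $\gamma j(\gamma x,\gamma^2t)$ and $\gamma E(\gamma x)$ divides the length by $\gamma$. It multiplies both the action and the mean current by $\gamma$. So we may take $\ell=8$.

Fix the data of Proposition \ref{chain}. Let $I_i=(i-1,i)$ for $i\le6$ and $I_7=(7,8)$. The interval $(6,7)$ will be the buffer. For small $\eps>0$, let $N_\eps$ be the $\eps^2$-neighbourhood of the integers in $[0,8]$. Choose $V_\eps\in C^\infty([0,8])$ with $|V_\eps|\le\frac12|\log\eps|+C$ and
\begin{gather*}
V_\eps=\frac{\tau_i}2\log\frac{\eps\kappa_i}2\ \text{ on }I_i\setminus N_\eps,\qquad V_\eps=0\ \text{ on }(6,7)\setminus N_\eps,\\
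V_\eps(0)=f(u_L)-\tfrac12\log z_0,\qquad V_\eps(8)=f(u_R)-\tfrac12\log z_7.
\end{gather*}
Write $\Phi_\eps$ and $U_\eps$ for the functions associated with the field $E=V_\eps'$.

Set $u=\tanh(\phi+V_\eps)$ and $s_\eps(x,\phi)=\eps^{-1}\cosh^{-2}(\phi+V_\eps(x))$. Then $\sigma(u)=\eps s_\eps$ and $\partial_xu-E\sigma=\sigma\,\partial_x\phi$, so that
\begin{equation}\label{scaled}
\eps^{-1}\I(u,j)=\av{\frac{(j/\eps+s_\eps\partial_x\phi)^2}{2s_\eps}}.
\end{equation}
The boundary conditions become $e^{2\phi(0)}=z_0$ and $e^{2\phi(8)}=z_7$. Uniformly for $\phi$ in a bounded set, there is $c>0$ such that, as $\eps\to0$,
\begin{equation}\label{sbounds}
\begin{gathered}
c\le s_\eps\le\eps^{-1}\ \text{ on }[0,8],\qquad s_\eps\ge c\,\eps^{-1}\ \text{ on }(6,7)\setminus N_\eps,\\
\sup_{I_i\setminus N_\eps}\big|s_\eps-2\kappa_ie^{2\tau_i\phi}\big|\to0.
\end{gathered}
\end{equation}
For $j=\eps q$ and $n=\kappa_ie^{2\tau_i\phi}$, the limiting integrand on $I_i$ is $(q+\tau_in')^2/(4n)$. By Lemma \ref{barrier}, applied after a reflection if $\tau_i=-1$, its minimal integral is $\Psi_i(q,\z)$ when $e^{2\phi}$ has end values $z_{i-1},z_i$.

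\begin{lemma}\label{lower}
$\displaystyle\liminf_{\eps\to0}\ \inf_{q\in\R}\big\{\eps^{-1}U_\eps(\eps q)-\lambda q\big\}\ge M.$
\end{lemma}

\begin{proof}
Take $\eps_n\to0$, currents $\eps_nq_n$ and profiles $u_n$ for which $J_n=\eps_n^{-1}\I(u_n,\eps_nq_n)-\lambda q_n$ is bounded above. It suffices to show that $\liminf J_n\ge M$ along a subsequence. With $s_n=s_{\eps_n}(x,\phi_n)$, \eqref{scaled} gives
\begin{equation}\label{Jn}
J_n=q_n\Big(\frac12\log\frac{z_7}{z_0}-\lambda\Big)+\int_0^8\Big(\frac{q_n^2}{2s_n}+\frac{s_n(\phi_n')^2}2\Big)dx.
\end{equation}
The integral is at most $C(1+|q_n|)$.

If $|q_n|$ is bounded away from zero, note that the integral is at least $|q_n|\int|\phi_n'|$. So $\phi_n$ is uniformly bounded. Then $s_n\le C$ on $I_1\setminus N_{\eps_n}$, which gives $q_n^2\le C(1+|q_n|)$, and $q_n$ is bounded too.

If $q_n\to0$, replace $q_n$ by $0$ and truncate $\phi_n$ to the interval between its boundary values. By \eqref{Jn}, this increases $J_n$ by at most $o(1)$. The truncation also takes care of profiles that touch $\pm1$, which can have finite cost only at zero current.

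We may thus assume that $q_n\to q$ and that $\phi_n$ is uniformly bounded. By \eqref{sbounds} and \eqref{Jn}, a subsequence converges weakly in $H^1$, and uniformly, to a function $\phi$ that is constant on $[6,7]$. Put $z_i=e^{2\phi(i)}$ for $1\le i\le6$. The integrand in \eqref{scaled} is nonnegative, and $s_n$ converges uniformly on compact subsets of each $I_i$. Weak lower semicontinuity and Lemma \ref{barrier} give
$$\liminf J_n\ge\sum_{i=1}^7\Psi_i(q,\z)-\lambda q\ge M.\qedhere$$
\end{proof}

\begin{lemma}\label{upper}
There is a constant $C$ with the following property. For every $T>2$ and all sufficiently small $\eps$, there is a $T$-periodic history $(u_\eps,j_\eps)$ with mean current $\eps\bar q$ and $\sup|u_\eps|<1$, such that
$$\limsup_{\eps\to0}\eps^{-1}\I(u_\eps,j_\eps)\le D+\frac CT.$$
\end{lemma}

\begin{proof}
{\it Step 1. Construction.} Join the minimizers of Lemma \ref{barrier} to obtain Lipschitz functions $\phi^A,\phi^B$ on $[0,6]$, corresponding to $(q_A,\z^A)$ and $(q_B,\z^B)$. Both equal $\phi_6=\frac12\log z_6^A$ at $x=6$. Let $\phi^C$ be the minimizer on $[7,8]$ for $\Psi_7(\bar q,\z^A)$.

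Let $\zeta$ be continuous and $T$-periodic, equal to $1$ on $[0,T/2-1]$, equal to $0$ on $[T/2,T-1]$, and affine on the two remaining unit intervals. Put $Q(t)=\zeta q_A+(1-\zeta)q_B$, which has mean $\bar q$. Let $\chi$ be smooth, with $\chi=1$ for $x\le6+\frac14$ and $\chi=0$ for $x\ge6+\frac34$. Define
$$\begin{array}{lll}
\medskip
u_\eps=\tanh\big(\zeta\phi^A+(1-\zeta)\phi^B+V_\eps\big),& j_\eps=\eps Q+\int_x^6\partial_tu_\eps\,dx'&\text{on }[0,6],\\
\medskip
u_\eps=\tanh(\phi_6+V_\eps)-\eps\chi'(x)\int_0^t(Q-\bar q)\,dt',& j_\eps=\eps\bar q+\eps\chi(Q-\bar q)&\text{on }[6,7],\\
u_\eps=\tanh(\phi^C+V_\eps),& j_\eps=\eps\bar q&\text{on }[7,8].
\end{array}$$
Both functions are $T$-periodic and continuous in $x$, and they solve \eqref{cons}. The mean current is $\eps\bar q$. For fixed $T$ and small $\eps$, we have $\sup|u_\eps|<1$.

{\it Step 2. The cost.} On $(6,7)\setminus N_\eps$, we have $E=0$, $\sigma(u_\eps)\ge c$ and $|j_\eps|+|\partial_xu_\eps|\le C_T\eps$. This set contributes at most $C_T\eps$ to $\eps^{-1}\I$.

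On the rest of $[0,8]$, both $\phi$ and $\partial_x\phi$ are bounded independently of $\eps$ and $T$. By \eqref{sbounds}, $\int_{N_\eps}s_\eps\le C\eps$ and $\int_{I_i}s_\eps\le C$. Since $\partial_tu_\eps=\eps s_\eps\zeta'(\phi^A-\phi^B)$ on $[0,6]$, it follows that $|j_\eps|\le C\eps$. The integrand in \eqref{scaled} is thus at most $C(1+s_\eps)$. Consequently $N_\eps$ contributes at most $C\eps$, and the two switching intervals contribute at most $C/T$.

At all other times, the history on $[0,6]$ is in one of the two states $(\phi^A,\eps q_A)$ and $(\phi^B,\eps q_B)$, each for less than half of the period. On $[7,8]$ it is always in the state $(\phi^C,\eps\bar q)$. By \eqref{sbounds}, the upper limit of these contributions is at most $D$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main3}}]
By Proposition \ref{chain}, we can choose $T$ with $D+C/T-\lambda\bar q<M$. Lemmas \ref{lower} and \ref{upper} then provide $\eps>0$ such that
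$$\I(u_\eps,j_\eps)-\lambda\eps\bar q<m_\eps:=\inf_{q\in\R}\{U_\eps(q)-\lambda q\}.$$
This is the second assertion of the theorem.

Adding a constant to $j_\eps$ preserves \eqref{cons}. It changes the action continuously, because $\sup|u_\eps|<1$. Hence $\Phi_\eps(q)<\lambda q+m_\eps$ for all $q$ near $\eps\bar q$. The right side is an affine minorant of $U_\eps$, so it is at most $U_\eps^{**}(q)$.
\end{proof}

\end{document}
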